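\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbf E}
\newcommand{\M}{\mathsf M}
\newcommand{\oM}{\overline{\mathsf M}}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Statistical Equilibrium for Harmonic Crystals\\ without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
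We study the distribution $\mu_t$ of a harmonic crystal in $d\ge1$ dimensions with $n\ge1$ components. The initial measure is an arbitrary translation-invariant measure of finite energy density, subject to the usual infrared condition if the crystal has zero frequencies. No mixing is assumed. We prove that for almost every interaction the logarithmic time averages of $\mu_t$ converge. For an ergodic initial measure of zero mean, the limit is Gaussian if and only if the spectral measure has no atoms. In that case $\mu_t$ itself converges along a set of times of logarithmic density one. The logarithmic scale is optimal, by a construction of Kakeya type, and for $d\ge2$ exceptional interactions do occur. The proof combines a multiscale estimate of fourth moments with integration by parts in the coupling constants.
\end{abstract}

\section{Introduction}

Phonons in a harmonic crystal do not collide. The crystal relaxes only because dispersion brings distant parts of the initial state to the same place. Convergence theorems therefore usually assume that these parts are nearly independent, and then invoke a central limit theorem. In this paper we determine what remains true when that assumption is dropped.

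We first recall earlier results. Lanford and Lebowitz \cite{LL} treated initial measures which are absolutely continuous with respect to the Gibbs measure. Boldrighini, Pellegrinotti and Triolo \cite{BPT} treated mixing measures for $d=n=1$. Dudnikova, Komech and Spohn \cite{DKS} proved convergence to a Gaussian measure for all $d$ and $n$. They require nondegenerate dispersion relations, a translation-invariant covariance, and a uniform mixing coefficient satisfying $\int_0^\infty r^{d-1}\varphi^{1/2}(r)\,dr<\infty$, or a Rosenblatt variant of this. The extensions to several temperatures \cite{DKM,D} keep this mixing condition. It is remarked in \cite{DKS} that crystals lack an analogue of the result of Eyink and Spohn \cite{ES} for the ideal gas, where mixing is replaced by finiteness of the densities of particles, energy and entropy.

In the related problem of finite Fourier transforms of a stationary field, rates of mixing have been replaced by conditions of Kolmogorov type \cite{PW,Bj}. Ergodicity does not suffice there, as Bj\"orklund \cite{Bj} shows using the Rudin--Shapiro sequence. The classical result in which ergodicity does force a Gaussian law is the theorem of Foia\c s and Str\u atil\u a \cite{FS,Pa}. It needs a very thin spectrum.

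We now describe our results. Let $\mu_t$ be the law of $Y(t)=(u(\cdot,t),\dot u(\cdot,t))$, where
\begin{equation}\label{eq}
\ddot u(x,t)=-\sum_{y\in\Z^d}V(x-y)u(y,t),\qquad Y(0)=Y_0=(u_0,v_0),
\end{equation}
and $u(x,t)\in\R^n$. Let $\mu_0$ be any translation-invariant measure of finite energy density. Theorem A states that, for almost every crystal,
\begin{equation}\label{main}
\ov\mu_T:=\frac1{\log T}\int_1^T\mu_t\,\frac{dt}t\ \longrightarrow\ \mu_\infty,\qquad T\to\infty .
\end{equation}
If $\mu_0$ is ergodic and its spectral measure has no atoms, then $\mu_\infty$ is the Gaussian measure given by the formula of \cite{DKS}, and $\mu_t\to\mu_\infty$ outside a set of times of logarithmic density zero. The initial state may have zero entropy or singular spectrum.

The theorem of \cite{DKS} concerns a prescribed crystal and all large times, and it needs translation invariance only for the covariance. Thus it is not contained in Theorem A. We show, however, that neither exceptional times nor exceptional crystals can be avoided for general ergodic data. Theorem B gives one bounded ergodic state with white noise covariance such that, for every crystal admitted in \cite{DKS}, $\mu_t$ tends to the point mass at $Y=0$ along a sequence of intervals $[T^{1-o(1)},T]$. Here the $o(1)$ may be prescribed. It follows that finite energy and entropy densities do not imply convergence of ordinary time averages. Theorem C gives an exceptional crystal of finite range for each $d\ge2$.

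The proof of Theorem A has three steps.

\smallskip\noindent
{\bf I.} The family $\{\mu_t\}$ is weakly compact.

\noindent
{\bf II.} In logarithmic mean, the energy of each frequency range stays evenly distributed in space.

\noindent
{\bf III.} The averaged characteristic functionals satisfy, in the limit, the differential equation of a Gaussian law.

\smallskip
Step II is the main one, and it is the step which fails in Theorem B. At time $t$, energy fluctuations of a long wavelength $\ell$ are controlled by an increment of a fourth moment of the initial field, averaged over parallelograms with sides $\ell$ and $t/\ell$. This moment is a two-scale form of the Gowers--Host--Kra $U^2$ norm \cite{HK}. It is monotone in both scales, so the increments telescope after logarithmic averaging. (Tao \cite{Tao} uses a monotone quantity in a similar spirit.) Short wavelengths are treated by a large sieve inequality.

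In step III we change one coupling constant by $O(1/t)$. This hardly changes the law of the crystal, but it rotates the phonon phases by $O(1)$. Invariance under phase rotations is also the mechanism of \cite{FS}. Here it leads to Stein's identity \cite{St}.

The results are stated in Section 2. Step I is carried out in Section 3, step II in Sections 4 and 5, and step III in Section 6. Section 7 completes the proof of Theorem A, and Section 8 proves Theorems B and C. The Appendix deals with crossings of the dispersion relations.

\section{Main results}

\subsection{Dynamics}

Fix $\alpha<-d/2$. The phase space $\mathcal H_\alpha$ consists of the functions $Y:\Z^d\to\R^{2n}$ with
\[
\|Y\|_\alpha^2=\sum_x|Y(x)|^2(1+|x|^2)^\alpha<\infty .
\]
Put $\hat V(\theta)=\sum_xV(x)e^{-ix\cdot\theta}$ for $\theta\in\T^d=\R^d/2\pi\Z^d$. We always assume the following.

\smallskip\noindent
{\bf E1} $V(x)$ decays exponentially.

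\noindent
{\bf E2} $V(x)$ is real and $V(-x)=V(x)^{\top}$.

\noindent
{\bf E3} $\hat V(\theta)\ge0$ for all $\theta$.

\smallskip\noindent
Then \eqref{eq} defines a continuous group $U(t)$ on $\mathcal H_\alpha$ \cite[Proposition 2.5]{DKS}. The dispersion relations $\omega_k$ are the eigenvalues of $\Omega=\hat V^{1/2}$. They are locally analytic outside a closed null set. The next two conditions from \cite{DKS} occur only in Theorems B and C.

\smallskip\noindent
{\bf E4} The Hessian of each $\omega_k$ is nondegenerate almost everywhere.

\noindent
{\bf E5} For $k\ne l$, neither of $\omega_k\pm\omega_l$ is a nonzero constant on an open set.

\subsection{Almost all crystals}

Fix positive numbers $\bar s_x$, $x\in\Z^d$, which decay at least exponentially and satisfy $\sum\bar s_x\le1/2$. They may be arbitrarily small. Let the $s_x$ be independent and uniform on $[-\bar s_x,\bar s_x]$. Given $V$, define
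\begin{equation}\label{rho}
\rho(\theta)=1+\sum_{x\in\Z^d}s_x\cos(x\cdot\theta),\qquad \hat V_\rho(\theta)=\rho(\theta)^2\,\hat V(\theta).
\end{equation}
Each $V_\rho$ satisfies {\bf E1}--{\bf E3} and has dispersion relations $\rho\omega_k$. The symbol $\EE$ and the words ``almost surely'' (a.s.) refer to $\rho$. The symbol $E$ denotes the integral with respect to $\mu_0$. In Theorem A and its proof, $U(t)$, $Y(t)$ and $\mu_t$ are those of the crystal $V_\rho$ with $\rho$ fixed.

\subsection{Statistical conditions and results}

We impose three conditions on the Borel probability measure $\mu_0$ on $\mathcal H_\alpha$.

\smallskip\noindent
{\bf S1} $\mu_0$ is translation-invariant.

\noindent
{\bf S2} $E|Y_0(0)|^2<\infty$.

\smallskip\noindent
The matrix spectral measure $\hat q_0=(\hat q_0^{ij})_{i,j=0,1}$ is defined by $E\,Y_0(x)\otimes Y_0(0)=\int e^{ix\cdot\theta}\hat q_0(d\theta)$. The third condition is the infrared condition of \cite{DKS}, written for measures. It is void if $\hat V>0$ everywhere, and it does not change when $V$ is replaced by $V_\rho$.

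\smallskip\noindent
{\bf ES} $\hat q_0$ vanishes on $\{\det\hat V=0\}$, and $\int\tr\big(\hat V^{-1}(\theta)\hat q_0^{11}(d\theta)\big)<\infty$.

\smallskip
Let $\lambda_1(\theta)<\dots<\lambda_{r(\theta)}(\theta)$ be the distinct positive eigenvalues of $\Omega(\theta)$, with eigenprojections $\Pi_k(\theta)$. For $r(\theta)<k\le n$ put $\lambda_k=k+\sup\|\Omega\|$ and $\Pi_k=0$. Put $\lambda_{-k}=-\lambda_k$. The $2n$ Borel functions $\lambda_k$ are bounded, and at each point they are distinct and nonzero. Define
\begin{equation}\label{qinf}
P_k=\frac12\begin{pmatrix}\Pi_{|k|}&(i\rho\lambda_k)^{-1}\Pi_{|k|}\\ i\rho\lambda_k\Pi_{|k|}&\Pi_{|k|}\end{pmatrix},
\qquad
\hat q_\infty(d\theta)=\sum_{1\le|k|\le n}P_k\,\hat q_0^{\,c}(d\theta)\,P_k^*,
\end{equation}
where $\hat q_0^{\,c}$ is the atomless part of $\hat q_0$. Let $\gamma$ be the centered translation-invariant Gaussian measure with spectral measure $\hat q_\infty$. Finally, write $Y_0=Y^c+Y^p$ for the splitting of the stationary field $Y_0$ into its parts with continuous and pure point spectrum.

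\begin{thmA}
Let $d,n\ge1$ and assume {\bf E1}--{\bf E3}, {\bf S1}, {\bf S2} and {\bf ES}. For almost every $\rho$ the following assertions hold.

i) The averages \eqref{main} converge weakly on $\mathcal H_\alpha$. The limit $\mu_\infty$ is invariant under translations and under $U(t)$.

ii) If $\mu_0$ is ergodic under translations, then $\mu_\infty=\gamma*\pi$, where $\pi$ is the time mean of the laws of the almost periodic motion $U(t)Y^p$. In general, $\mu_\infty$ is the mixture of these measures over the ergodic components of $\mu_0$.

iii) If $\mu_0$ is ergodic and $\hat q_0$ has no atoms, then $\mu_t\to\gamma$ as $t\to\infty$ along a set of logarithmic density one. Moreover, for every bounded continuous $f$ on $\mathcal H_\alpha$,
\begin{equation}\label{traj}
\frac1{\log T}\int_1^Tf(Y(t))\,\frac{dt}t\to\int f\,d\gamma\quad\text{in }L^1(\mu_0).
\end{equation}

iv) If $\mu_0$ is ergodic with zero mean and $\hat q_0$ has an atom, then neither $\mu_t$ nor $\ov\mu_T$ has a Gaussian limit point. This holds for every $\rho$.
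\end{thmA}

In the next two theorems the interaction is not random, that is, $\rho\equiv1$.

\begin{thmB}
Let $d,n\ge1$, and let $0<\ve(T)<1$ with $\ve(T)\to0$ as $T\to\infty$. There exist sequences $T_j,T_j'\to\infty$ and an ergodic translation-invariant measure $\mu_0$, with bounded $Y_0(x)$, zero mean and $E\,Y_0(x)\otimes Y_0(y)=\delta_{xy}I$, with the following property. For every $V$ satisfying {\bf E1}--{\bf E5} and $\|\hat V^{-1}\|\in L^1(\T^d)$,

i) $\mu_t\to\delta_0$ as $t\to\infty$ in $\bigcup_j[T_j^{1-\ve(T_j)},T_j]$;

ii) $\mu_t\to\gamma$ as $t\to\infty$ in $\bigcup_j[(T_j')^{1/2},T_j']$.
\end{thmB}

\begin{thmC}
Let $d\ge2$ and $n=1$. There is a crystal of finite range, satisfying {\bf E1}--{\bf E5} and $\hat V>0$, which has a non-Gaussian $U(t)$-invariant measure that is translation-invariant, ergodic, and has the covariance of a Gibbs measure.
\end{thmC}

\begin{remarks}
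i) If $\det\hat V\not\equiv0$, then almost every $V_\rho$ satisfies {\bf E4} and {\bf E5}. This follows from Fubini's theorem, since the 2-jet of $\rho$ at any $\theta\ne-\theta$ has an absolutely continuous law. By Theorem A iii), the function $\ve(T)$ in Theorem B therefore cannot be replaced by a positive constant. In this sense the logarithmic scale is exact.

ii) Take $\ve(T)=(\log T)^{-1/2}$ for large $T$ in Theorem B, and add to $Y_0$ an independent standard Gaussian white noise. The new state is ergodic and has finite energy density. Its differential entropy per site lies between $n\log(2\pi e)$ and $n\log(4\pi e)$. The averages $T^{-1}\int_0^T\mu_t\,dt$ have the two limit points $\gamma$ and $\gamma*\gamma$.

iii) The null set in Theorem A depends on $\mu_0$, and almost every $V_\rho$ has infinite range. We do not decide whether a given crystal, such as the nearest neighbor one, is exceptional.
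\end{remarks}

\subsection{Examples and applications}

Assertion iii) applies to every weakly mixing $\mu_0$ of zero mean which satisfies {\bf S1}, {\bf S2} and {\bf ES}. The covariance need not be summable, and it need not tend to zero.

For an example of zero entropy, let $n=1$ and $\hat V^{-1}\in L^1$. Put $u_0=0$ and $v_0(x)=r_1(x_1)\cdots r_d(x_d)$, where the $r_j$ are independent samples of the $\pm1$ Rudin--Shapiro subshift. This state is ergodic, and $v_0$ has white noise covariance. By \eqref{qinf}, $\hat q_\infty$ has density $\frac12\operatorname{diag}(\hat V_\rho^{-1},1)$ with respect to normalized Lebesgue measure. So almost every crystal takes this state, in logarithmic density, to the Gibbs measure at temperature $1/2$.

\section{Spectral representation and compactness}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of the complex space $L^2(\mu_0)$, and
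\[
\M_TF=\frac1{\log T}\int_1^TF(t)\,\frac{dt}t,\qquad \oM F=\limsup_{T\to\infty}\M_TF .
\]
For bounded $F$, a bounded shift of time changes $\M_TF$ by $o(1)$.

The translations $\tau_xf(Y)=f(Y(\cdot+x))$ are unitary on $L^2(\mu_0)$. By the spectral theorem, a bounded Borel function $m$ on $\T^d$ acts as a multiplier $f\mapsto mf$, with $e^{ix\cdot\theta}$ acting as $\tau_x$. A function of frequency written to the left of a random variable always acts in this way. We have $\|mf\|^2=\int|m|^2d\sigma_f$, where $\sigma_f$ is the spectral measure of $f$. For smooth $m$, the variable $mf$ is an absolutely convergent combination of translates of $f$. In this notation $Y^p(x)=1_{\mathcal A}Y_0(x)$, where $\mathcal A=-\mathcal A$ is the set of atoms of $\hat q_0$.

Diagonalizing \eqref{eq} gives
\begin{equation}\label{sol}
Y(0,t)=\sum_ke^{it\rho\lambda_k}P_kY_0(0).
\end{equation}
Every term belongs to $L^2(\mu_0)$ by {\bf ES}.

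\begin{definition}
A {\it wave} is a family
\[
w_t=\sum_{1\le|k|\le n}e^{it\rho\lambda_k}w^{k},\qquad w^{k}=\sum_{j=-1}^1\rho^jw^{kj},
\]
where the $w^{kj}\in L^2(\mu_0)$ do not depend on $\rho$. It is {\it continuous} if no $\sigma_{w^{kj}}$ has atoms. We denote by $w'$ the wave with components $i\lambda_kw^k$, and we put $[v,w]=\sum_k(v^k,w^k)$.
\end{definition}

Waves are bounded in $L^2(\mu_0)$ uniformly in $t$ and $\rho$. For finitely supported $\Psi:\Z^d\to\R^{2n}$ put $\langle Y,\Psi\rangle=\sum_xY(x)\cdot\Psi(x)$ and $\hat\mu(\Psi)=\int e^{i\langle Y,\Psi\rangle}d\mu$. By \eqref{sol},
\begin{equation}\label{wp}
\langle Y(t),\Psi\rangle=w_t+p_t,\qquad w_t=\langle U(t)Y^c,\Psi\rangle,\quad p_t=\langle U(t)Y^p,\Psi\rangle .
\end{equation}
Here $w$ is a continuous wave, and $p$ is a wave with pure point spectral measures. Both are real, and so are $w'=\rho^{-1}\partial_tw$ and $p'=\rho^{-1}\partial_tp$. Formula \eqref{qinf} says that $\hat\gamma(\Psi)=e^{-[w,w]/2}$.

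\begin{lemma}\label{comp}
For each $\rho$, the measures $\mu_t$ and $\ov\mu_T$ lie in a weakly compact set of measures on $\mathcal H_\alpha$. The logarithmic and the ordinary time averages of the laws of $U(t)Y^p$ converge to the same limit $\pi$.
\end{lemma}

\begin{proof}
By \eqref{sol}, $E|Y(x,t)|^2$ is bounded. Hence $\sup_tE\|Y(t)\|_\beta^2<\infty$ for $\alpha<\beta<-d/2$. The embedding $\mathcal H_\beta\subset\mathcal H_\alpha$ is compact, so Prokhorov's theorem applies, as in \cite{DKS}. The same argument applies to $U(t)Y^p$. The function $t\mapsto p_t\in L^2(\mu_0)$ is a uniform limit of trigonometric polynomials. Thus $Ee^{ip_t}$ is almost periodic, and both its averages tend to its mean value.
\end{proof}

To prove weak convergence it is now enough to prove convergence of the characteristic functionals for the countably many rational $\Psi$.

We shall localize in frequency to sets on which finitely many coupling constants can move the phases at eight points independently.

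\begin{definition}
Let $O\subset\T^d$ be an open ball of diameter at most $1$, identified with a ball in $\R^d$, and let $\lambda$ be real-analytic near $\ov O$. The pair $(O,\lambda)$ is a {\it patch} if there are a finite set $\Lambda\subset\Z^d$ and a constant $C$ such that
\begin{equation}\label{patch}
|\nu(g)|\le C\|g\|_{C^7(\R^d)}\,|\Phi(\nu)|,\qquad \Phi(\nu):=\big(\nu(\lambda\cos(x\cdot\theta))\big)_{x\in\Lambda},
\end{equation}
for all $g\in C^7(\R^d)$ and all real signed measures $\nu$ carried by at most eight points of $O$.
\end{definition}

The following lemma is proved in the Appendix.

\begin{lemma}\label{cover}
Fix $k$, a finite atomless measure $\sigma$ on $\T^d$, and $\delta>0$. There are finitely many disjoint compact sets $B_m$ and patches $(O_m,\lambda^{(m)})$ such that $B_m\subset O_m$, $\lambda_k=\lambda^{(m)}$ on $B_m$, and $\sigma(\T^d\setminus\bigcup B_m)<\delta$.
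\end{lemma}

\section{Oscillatory integral estimates}

In Sections 4--6 the measure $\mu_0$ is ergodic. Fix a patch $(O,\lambda)$, a function $\chi\in C_0^\infty(O)$ with $0\le\chi\le1$, and $f\in L^\infty(\mu_0)$. We study the {\it elementary wave}
\[
a_t=m_tf,\qquad m_t=e^{it\rho\lambda}\chi .
\]
Its spectral measure $\sigma=\chi^2\sigma_f$ depends neither on $t$ nor on $\rho$. For a bounded random variable $g$ put $A_z(g)=\tau_zg\cdot\bar g$ and
\begin{equation}\label{Gamma}
\Gamma_g(h,z)=E\big[\tau_{h+z}g\;\ov{\tau_hg}\;\ov{\tau_zg}\;g\big]
=(\tau_hA_z(g),A_z(g))=\Gamma_g(z,h).
\end{equation}
By ergodicity, the component of $A_z(a_t)$ at frequency zero is the constant $\hat\sigma(z)=\int e^{iz\cdot\theta}d\sigma$. We separate long and short wavelengths at the scale
\[
\ell=2^{\lfloor\kappa j\rfloor}\quad\text{for }2^j\le t<2^{j+1},\qquad \kappa=\frac1{14(3d+1)} .
\]

\subsection{A large sieve inequality}

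When bounding nonnegative quantities, we may replace the density of $(s_x)_{x\in\Lambda}$ by a smooth compactly supported majorant. Denote the resulting integral by $\EE'$. Integration by parts in these variables gives
\begin{equation}\label{ibp}
|\EE'[e^{i\nu(\rho\lambda)}P]|\le C_N(1+|\Phi(\nu)|)^{-N}
\end{equation}
for every $N$, whenever $P$ is a polynomial in $(s_x)_{x\in\Lambda}$ of bounded degree with bounded coefficients. For $z\in\Z^D$ and $R\ge1$ put $\mathrm w_R(z)=R^{-D}(1+|z|^2/R^2)^{-2D}$.

\begin{lemma}\label{sieve}
Let $F$ be a smooth function on $\T^D$, depending on $\rho$, with Fourier coefficients $c_z$. Put $\tilde F=(1-R^{-2}\Delta)^DF$. If
$\sup_p\int|\EE'\tilde F(p)\ov{\tilde F(p')}|\,dp'\le AR^{-D}$, then
\[
\EE'\Big|\sum_zc_z\alpha_z\Big|^2\le C_DA\sum_z\mathrm w_R(z)|\alpha_z|^2
\]
for any Hilbert space valued sequence $\alpha_z$ which does not depend on $\rho$.
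\end{lemma}

\begin{proof}
It suffices to treat scalars. The sum is the pairing of the Fourier coefficients of $\tilde F$ with $(1+|z|^2/R^2)^{-D}\alpha_z$. Apply Parseval's identity, expand the square, and use Schur's test.
\end{proof}

\subsection{Long wavelengths}

\begin{lemma}\label{long}
Put $\Delta_h(t)=\|1_{\{0<|\xi|\le4/\ell\}}A_h(a_t)\|^2$. For each $h\in\Z^d$ we have $\oM\Delta_h=0$ a.s.
\end{lemma}

\begin{proof}
{\it Step 1.} Expanding $a_t$ in translates of $f$ gives
\begin{equation}\label{exp}
A_h(a_t)=\sum_zc_z(\xi)A_z(f),\qquad
\sum_zc_z(\xi)e^{iz\cdot\theta}=F_\xi(\theta):=e^{ih\cdot\theta}m_t(\theta)\ov{m_t(\theta-\xi)},
\end{equation}
where $c_z(\xi)$ acts as a multiplier. Let $2^j\le t<2^{j+1}$. For $|\xi|\le2^{-j-1}$ all derivatives of $F_\xi$ are bounded, so $|c_z(\xi)|\le C(1+|z|)^{-d-1}$. By dominated convergence, the part of $\Delta_h$ coming from these $\xi$ tends to zero for every $\rho$. Call the remaining part $\Delta_h'$.

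Let $\xi$ lie in the shell $\mathcal S_l=\{2^{-l-1}<|\xi|\le2^{-l}\}$ with $l\le j$, and put $R=2^{j-l}$. The phase of $F_\xi$ has derivatives of size $O(R)$. Hence $\tilde F_\xi(\theta)\ov{\tilde F_\xi(\theta')}$ has the form required in \eqref{ibp}, with
\[
\nu=t(\delta_\theta-\delta_{\theta-\xi}-\delta_{\theta'}+\delta_{\theta'-\xi}).
\]
Let $e,e'$ be the unit vectors along $\xi$ and $\theta-\theta'$, and take $g(y)=(e\cdot y)(e'\cdot y)$ on $O$. Then $\nu(g)\ge t|\xi||\theta-\theta'|$, so \eqref{patch} gives $|\Phi(\nu)|\ge cR|\theta-\theta'|$. Thus Lemma \ref{sieve} holds with $D=d$ and bounded $A$. We apply it for each $\xi$ in the direct integral decomposition of $L^2(\mu_0)$. For large $j$ this yields
\begin{equation}\label{shell}
\EE\Delta_h'(t)\le C\sum_{\kappa j/2\le l\le j}\ \sum_z\mathrm w_{2^{j-l}}(z)\,\sigma_{A_z(f)}(\mathcal S_l).
\end{equation}

{\it Step 2.} Let $\mathsf F_i$ be the Fej\'er weight on $\Z^d$, that is, the law of the difference of two independent uniform points of $\{1,\dots,2^i\}^d$. Its Fourier transform satisfies
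\[
0\le\hat{\mathsf F}_{l+1}(\xi)=\hat{\mathsf F}_l(\xi)\prod_{k=1}^d\cos^2(2^{l-1}\xi_k).
\]
Hence $\hat{\mathsf F}_l-\hat{\mathsf F}_{l+1}$ is nonnegative, and it is at least $c_d>0$ on $\mathcal S_l$. Define
\[
\mathsf p(i,l)=\sum_{z,y}\mathsf F_i(z)\mathsf F_l(y)\Gamma_f(y,z)=\sum_z\mathsf F_i(z)\int\hat{\mathsf F}_l\,d\sigma_{A_z(f)} .
\]
This lies in $[0,\|f\|_\infty^4]$ and is nonincreasing in $l$. It is symmetric by \eqref{Gamma}, so it is also nonincreasing in $i$. Put $\mathsf b(i,l)=\mathsf p(i,l)-\mathsf p(i,l+1)$. Since $\mathrm w_{2^i}\le C\sum_{q\ge1}2^{-q}\mathsf F_{i+q}$, the right side of \eqref{shell} is at most a constant times
\[
e_j:=\sum_{q\ge1}2^{-q}\sum_{\kappa j/2\le l\le j}\mathsf b(j-l+q,l).
\]

For an integer $B\ge1$ let $\bar{\mathsf p}(l)$ be the mean of $\mathsf p(i,l)$ over $0\le i<Bl$. By monotonicity in $i$, the mean of $\mathsf p(i,l+1)$ over the same range is at least $\bar{\mathsf p}(l+1)$. Therefore
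\[
\sum_{l\ge1}\frac1l\sum_{0\le i<Bl}\mathsf b(i,l)\le B\sum_{l\ge1}\big(\bar{\mathsf p}(l)-\bar{\mathsf p}(l+1)\big)\le B\|f\|_\infty^4 .
\]
Taking $B=q+\lceil2/\kappa\rceil$ and using $1/j\le1/l$, we get $\sum_je_j/j<\infty$. So $\sum_jj^{-1}\int_{2^j}^{2^{j+1}}\Delta_h'\,dt/t$ converges a.s. Kronecker's lemma gives $\oM\Delta_h'=0$.
\end{proof}

\subsection{Separated frequencies}

For a smooth function $W(\xi,\eta)=\sum\check W(h,z)e^{ih\cdot\xi+iz\cdot\eta}$ put
\[
Q_t[W]=\sum_{h,z}\check W(h,z)\Gamma_{a_t}(h,z).
\]

\begin{lemma}\label{short}
Let $W$ depend on $t$ only through $\ell$, and let $|\partial^\beta W|\le C_\beta\ell^{|\beta|}$ for all multi-indices $\beta$. Suppose that $W$ vanishes unless $|\xi|$, $|\eta|$, $|\xi+\eta|$ and $|\xi-\eta|$ are all at least $1/\ell$. Then a.s.\ $\int_{2^j}^{2^{j+1}}Q_t[W]\,dt/t\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Put $R=2^j$, $p=(\theta_1,\theta_2,\theta_3)$ and $\theta_4=\theta_2+\theta_3-\theta_1$. The integral equals $\sum_{z\in\Z^{3d}}c_z\alpha_z$. Here the numbers $\alpha_z=E[\tau_{z_1}f\,\ov{\tau_{-z_2}f}\,\ov{\tau_{-z_3}f}\,f]$ are bounded, and the $c_z$ are the Fourier coefficients of
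\[
F(p)=W(\theta_1-\theta_2,\theta_1-\theta_3)\prod_{i=1}^4\chi(\theta_i)\int_R^{2R}e^{it\nu_p(\rho\lambda)}\,\frac{dt}t,
\qquad \nu_p=\delta_{\theta_1}-\delta_{\theta_2}-\delta_{\theta_3}+\delta_{\theta_4}.
\]
On the support of $F$ the four points lie in $O$, at mutual distances at least $1/\ell$. We claim that for two such $p,p'$ and for $t,t'\in[R,2R]$,
\begin{equation}\label{sep}
|\Phi(t\nu_p-t'\nu_{p'})|\ge c\,\ell^{-7}\big(|t-t'|+R\min_\varsigma|\varsigma p-p'|\big).
\end{equation}
Here $\varsigma$ runs over the four maps generated by $\theta_1\leftrightarrow\theta_4$ and $\theta_2\leftrightarrow\theta_3$.

Suppose first that some $\theta_i$ has no atom of $\nu_{p'}$ of the same sign within distance $1/(4\ell)$. In \eqref{patch} take a bump $g\ge0$ supported in that ball, with $g(\theta_i)=1$ and $\|g\|_{C^7}\le C\ell^7$. Then $|(t\nu_p-t'\nu_{p'})(g)|\ge R$, which gives \eqref{sep}.

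Otherwise the atoms of $\nu_p$ and $\nu_{p'}$ are matched bijectively, with equal signs and at distances at most $1/(4\ell)$. Take $g$ equal to $1$ within $1/(4\ell)$ of $\theta_i$ and supported within $1/(2\ell)$. Its support contains only $\theta_i$ and its partner. Testing with $g$ bounds $|t-t'|$. Testing with the coordinates of $(y-\theta_i)g(y)$ bounds $t'$ times the distance between the partners. This proves \eqref{sep}.

Use \eqref{ibp} with $N=3d+2$ and integrate over $t,t',p'$. Lemma \ref{sieve} then holds with $D=3d$ and $A=C\ell^{7(3d+1)}/R\le C2^{-j/2}$. The mean squares of the integrals are therefore summable in $j$.
\end{proof}

\section{Equidistribution of energy}

Take a smooth even function on $\R^d$ which is positive for $|\xi|<1/2$ and zero elsewhere. Let $\hat K$ be its convolution with itself, normalized by $\hat K(0)=1$. For $L\ge1$ let $K_L(x)$ be the Fourier coefficients of $\hat K_L(\xi)=\hat K(L\xi)$. Then $K_L$ is an even probability on $\Z^d$. The function $\hat K_L$ is positive for $|\xi|<1/L$ and zero elsewhere on $\T^d$. Put
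\[
S_L^+(v,w)=\sum_xK_L(x)\,\tau_x(v\bar w),\qquad S_L^-(v,w)=\sum_xK_L(x)\,\tau_xv\cdot\tau_{-x}w .
\]
Clearly
\begin{equation}\label{cont}
E|S_L^\pm(v,w)|\le\|v\|\,\|w\| .
\end{equation}

\begin{pro}\label{equi}
Let $v$ be a continuous wave and $w$ any wave. Then a.s.
\[
\lim_{L\to\infty}\oM\,E\Big(\big|S_L^+(v_t,w_t)-[v,w]\big|+\big|S_L^-(v_t,w_t)\big|\Big)=0 .
\]
\end{pro}

We first treat the elementary wave of Section 4.

\begin{lemma}\label{wick}
Put $\vartheta^2=\sum_\theta\sigma(\{\theta\})^2$. Then a.s.
\[
\limsup_{L\to\infty}\oM\,\|S_L^+(a_t,a_t)-\hat\sigma(0)\|^2\le C\vartheta\,\hat\sigma(0),
\]
where $C$ does not depend on the elementary wave.
\end{lemma}

\begin{proof}
Write $a=a_t$, $A_z=A_z(a)$ and $\Gamma=\Gamma_a$, and let $t$ be large. Constants in this proof depend only on $d$ and the fixed cutoff functions.

{\it Step 1.} Put $N(t)=\sum_z\mathrm w_\ell(z)\|1_{\{|\xi|\le2/\ell\}}A_z\|^2$. We show that
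\begin{equation}\label{N}
\oM N\le C\vartheta^2\quad\text{a.s.}
\end{equation}
By \eqref{Gamma}, the function
\[
\mathsf n(z)=\int\hat K_{\ell/4}\,d\sigma_{A_z}=\sum_hK_{\ell/4}(h)(\tau_zA_h,A_h)
\]
is nonnegative and positive definite. Since $\hat{\mathsf F}_i\ge0$, the convolution $\mathsf F_i*\mathsf n$ is largest at the origin. For $2^i\le\ell$ we have $\mathrm w_\ell\le C\,\mathrm w_\ell*\mathsf F_i$. Hence
\[
N\le C\sum_z\mathrm w_\ell(z)\mathsf n(z)\le C\sum_z\mathsf F_i(z)\mathsf n(z)
\le C\sum_z\mathsf F_i(z)\big(|\hat\sigma(z)|^2+\Delta_z\big).
\]
Apply Lemma \ref{long} and let $i\to\infty$. Wiener's lemma gives \eqref{N}.

{\it Step 2.} Let $\beta(\xi)=\beta_0(\ell\xi)$, where $\beta_0$ is smooth, real and even, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Let $a_1,a_2$ be any translates of $a$. We claim that
\begin{equation}\label{minus}
\Big\|\sum_x\check\beta(x)\,\tau_xa_1\cdot\tau_{-x}a_2\Big\|^2\le CN .
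\end{equation}
Expanding the square and using stationarity, we find that the left side equals
\[
\sum_zE\big[\big(k_z(2\xi)A_z(a_1)\big)\cdot A_{-z}(a_2)\big],\qquad
k_z(\xi)=\sum_x\check\beta(x+z)\check\beta(x)e^{ix\cdot\xi}.
\]
Here $|k_z|\le C\mathrm w_\ell(z)$, and $k_z$ is supported in $|\xi|\le4/\ell$. By \eqref{exp}, the spectrum of $A_z(a_1)$ lies in $|\xi|\le1$. So only $|\xi|\le2/\ell$ contributes. Also $A_{-z}(a_2)$ is a translate of $\ov{A_z}$. The Cauchy--Schwarz inequality gives \eqref{minus}.

By stationarity,
\begin{align*}
\Gamma(h+x,z+x)&=E\big[\tau_{h+z+x}a\cdot\tau_{-x}a\cdot\ov{\tau_ha\cdot\tau_za}\big],\\
\Gamma(h+x,z-x)&=E\big[\tau_{h+z}a\cdot a\cdot\ov{\tau_{h+x}a\cdot\tau_{z-x}a}\big].
\end{align*}
Since $\Gamma(0,0)=E|a|^4$, inequality \eqref{minus} implies, for every smooth $W$,
\begin{equation}\label{diag}
|Q_t[W\beta(\xi\pm\eta)]|\le C\|\check W\|_{\ell^1}\,\big(N\,\Gamma(0,0)\big)^{1/2}.
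\end{equation}

{\it Step 3.} Fix $h$ and put $\mathrm e=e^{ih\cdot\xi}$, so that $\Gamma(h,0)=Q_t[\mathrm e]$. Let $\beta_1,\dots,\beta_4$ be the values of $\beta$ at $\xi$, $\eta$, $\xi+\eta$, $\xi-\eta$. With $W_1=\mathrm e(1-\beta_1)(1-\beta_2)$ and $W_2=W_1(1-\beta_3)(1-\beta_4)$ we have
\[
\mathrm e=\mathrm e\beta_1+\mathrm e\beta_2-\mathrm e\beta_1\beta_2+W_1\beta_3+W_1(1-\beta_3)\beta_4+W_2 .
\]
By \eqref{Gamma},
\begin{align*}
Q_t[\mathrm e\beta_1]&=\int\mathrm e\beta\,d\sigma_{A_0}=\hat\sigma(0)^2+O(\Delta_0),\\
Q_t[\mathrm e\beta_2]&=\int\beta\,d\sigma_{A_h}=|\hat\sigma(h)|^2+O(\Delta_h),\\
Q_t[\mathrm e\beta_1\beta_2]&=\sum_z\check\beta(z)\int\mathrm e\beta\,d\sigma_{A_z}=O(N).
\end{align*}
The next two terms are bounded by \eqref{diag}, and Lemma \ref{short} applies to $W_2$. Thus a.s., as $T=2^J\to\infty$,
\[
\big|\M_T\Gamma(h,0)-\hat\sigma(0)^2-|\hat\sigma(h)|^2\big|
\le C\vartheta^2+(C\vartheta+o(1))\big(\M_T\Gamma(0,0)\big)^{1/2}+o(1).
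\]
Note that $\vartheta\le\hat\sigma(0)$. The case $h=0$ gives $\oM\Gamma(0,0)\le C\hat\sigma(0)^2$. So for every $h$ the right side is at most $C\vartheta\hat\sigma(0)+o(1)$. Finally,
\[
\|S_L^+(a,a)-\hat\sigma(0)\|^2=\sum_h(K_L*K_L)(h)\,\Gamma(h,0)-\hat\sigma(0)^2 ,
\]
and $0\le\Gamma(h,0)\le\Gamma(0,0)$. The left side is nonnegative, so dyadic $T$ suffice to bound its upper mean. That mean is at most
$\iint\hat K_L(\theta-\theta')^2d\sigma\,d\sigma+C\vartheta\hat\sigma(0)$. The integral tends to $\vartheta^2$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
By \eqref{cont}, the assertion is preserved under approximation of the components in $L^2(\mu_0)$. Only countably many approximants are used below.

{\it Step 1.} If $\sigma_g\perp\sigma_{g'}$, then $E|S_L^\pm(mg,m'g')|\to0$ as $L\to\infty$, uniformly over multipliers bounded by $1$. Indeed, by inner regularity we may assume $g=\chi g$ and $g'=\chi'g'$, with smooth real $\chi,\chi'$ of disjoint supports. Expand $S_L^\pm$ in products of translates. The coefficients are Fourier coefficients of $\hat K_L(\theta-\theta')\chi(\theta)\chi'(\theta')$, which vanishes for large $L$.

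{\it Step 2.} Let $v_t=e^{it\rho\lambda_k}g$ with $\sigma_g$ atomless. We show that a.s.
\begin{equation}\label{single}
\lim_{L\to\infty}\oM E\big|S_L^+(v_t,v_t)-\|g\|^2\big|=0 .
\end{equation}
By Lemma \ref{cover} and Step 1, we may assume that $\sigma_g$ is carried by a compact subset of a patch $(O,\lambda)$ on which $\lambda_k=\lambda$. Choose $\chi=1$ on this set, and a bounded $f$ with $\|f-g\|\le\ve$. The elementary wave satisfies $\|a_t-v_t\|\le\ve$. The atoms of its spectral measure have total mass at most $\ve^2$, so $\vartheta\le\ve^2$. Lemma \ref{wick} gives \eqref{single} as $\ve\to0$. By polarization we obtain the assertion on $S^+_L$ for two terms with the same index $k$.

{\it Step 3.} Let $v_t=e^{it\rho\lambda_k}g$ and $w_t=e^{it\rho\lambda_l}g'$, where $\sigma:=\sigma_g+\sigma_{g'}$ is atomless. Let $Z(t)$ be $S_L^-(v_t,w_t)$, or else $S_L^+(v_t,w_t)$ with $k\ne l$. In these two cases define the space-time frequency $\varpi:\T^d\to\T^d\times\R$ by
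\[
\varpi=\big(2\theta,\ \rho(\lambda_k+\lambda_l)\big),\qquad\text{respectively}\qquad \varpi=\big(0,\ \rho(\lambda_k-\lambda_l)\big).
\]
Then a.s.
\begin{equation}\label{noatom}
(\sigma\otimes\sigma)\{\varpi(\theta)=\varpi(\theta')\}=0 .
\end{equation}
This is clear in the first case. In the second it follows from Fubini's theorem, because $(\rho(\theta),\rho(\theta'))$ has an absolutely continuous law when $\theta'\ne\pm\theta$.

Divide $\T^d$ into finitely many Borel sets $B$ on which $\theta$, $\lambda_k$ and $\lambda_l$ vary by at most $\delta$. Choose $\theta_B\in B$. Define $Z_B$ like $Z$, with $1_Bg$ and $1_Bg'$ in place of $g$ and $g'$. By Step 1, $\sup_tE|Z-\sum_BZ_B|\to0$ as $L\to\infty$. For $(y,s)$ in the box $\{1,\dots,R\}^d\times[0,R]$, inequality \eqref{cont} gives
\[
E\big|\tau_yZ_B(t+s)-e^{i(y,s)\cdot\varpi(\theta_B)}Z_B(t)\big|\le CR\delta\,\sigma(B).
\]
Also $2|Z_B|\le S_L^+(1_Bv_t,1_Bv_t)+S_L^+(1_Bw_t,1_Bw_t)$. By \eqref{single}, truncating $Z_B$ at modulus $\sigma(B)$ causes an error whose mean $\oM E|\cdot|$ tends to zero as $L\to\infty$.

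Replacing $Z(t)$ by $\tau_yZ(t+s)$ changes $\M_TE|Z|$ by $o(1)$. Average over the box and apply the Cauchy--Schwarz inequality there. We obtain
\[
\limsup_{L\to\infty}\oM E|Z|\le CR\delta+\Big(\sum_{B,B'}\sigma(B)\sigma(B')\,\big|D_R(\varpi(\theta_B)-\varpi(\theta_{B'}))\big|\Big)^{1/2},
\]
where $D_R$ is the mean of a character over the box. Let $\delta\to0$ and then $R\to\infty$. By \eqref{noatom} the right side tends to zero.

{\it Step 4.} For general waves, approximate $\rho^j$ uniformly by step functions on dyadic cubes. For fixed $\rho$, the approximants are finite linear combinations of terms $e^{it\rho\lambda_k}g$ with $g$ independent of $\rho$. Step 1 removes the pure point part of $w$, and Steps 2 and 3 cover the remaining terms.
\end{proof}

\section{The Gaussian limit}

Let $\mathsf c_x=(\tau_x+\tau_{-x})/2$ be the multiplier $\cos(x\cdot\theta)$. By \eqref{rho}, every wave satisfies
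\begin{equation}\label{ds}
\partial_{s_x}w_t=t\,\mathsf c_xw_t'+O(1)\quad\text{in }L^2(\mu_0),
\end{equation}
uniformly in $t$ and $\rho$.

\begin{lemma}\label{inv}
Let $W$ be a vector of $N$ waves. Let $G\in C^2(\C^N)$ be bounded together with its first two real derivatives. For each $x$, the function
$D_t=E[dG(W_t)(\mathsf c_xW_t')]$ satisfies $\M_TD\to0$ a.s.
\end{lemma}

\begin{proof}
The functions $B_t=EG(W_t)$ and $D_t$ are bounded. By \eqref{ds}, $D_t=t^{-1}\partial_{s_x}B_t+O(1/t)$, and $D_t$ is Lipschitz in $s_x$ with constant $Ct$ for $t\ge1$. Integration by parts in $s_x$ gives $|\EE D_t\ov{D_{t'}}|\le Ct'/t$ for $1\le t'\le t$. Hence $\EE|\M_TD|^2\le C/\log T$. This gives a.s.\ convergence along $T=e^{m^2}$, and then along all $T$ because $D$ is bounded.
\end{proof}

\begin{pro}\label{char}
For each $\Psi$, a.s.\ $\M_T\hat\mu_t(\Psi)\to\hat\gamma(\Psi)\hat\pi(\Psi)$.
\end{pro}

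\begin{proof}
Let $w,p$ be as in \eqref{wp}. Fix $r\in[0,1]$, and put $F=e^{i(rw_t+p_t)}$ and $b=rw'+p'$. Let $v$ be any continuous wave. We omit the index $t$.

Take a finite set $\Lambda_0\subset\Z^d$, and let $z=(\mathsf c_yv)_{y\in\Lambda_0}$. Take $\zeta\in C_0^\infty(\C^{\Lambda_0})$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit ball. For $x\in\Lambda_0$ apply Lemma \ref{inv} to $G=z_x\,\zeta(z/R)\,F$. The term in which $\zeta$ is differentiated is bounded by $CE[|\mathsf c_xz'|1_{\{|z|\ge R\}}]\le C/R$, where $C$ depends on $\Lambda_0$. So a.s.
\begin{equation}\label{stein0}
\limsup_{T\to\infty}\Big|\M_TE\Big[\big(\mathsf c_x^2v'+i\,\mathsf c_xv\cdot\mathsf c_xb\big)\zeta(z/R)F\Big]\Big|\le C/R .
\end{equation}
Since $b$ is real and $K_L$ is even,
\[
2\sum_xK_L(x)\mathsf c_x^2v'=v'+\hat K_L(2\theta)v',\qquad
2\sum_xK_L(x)\,\mathsf c_xv\cdot\mathsf c_xb=S_L^+(v,b)+S_L^-(v,b).
\]
Sum the means in \eqref{stein0} over $x\in\Lambda_0$ with weights $2K_L(x)$. Extending the sum to $\Z^d$ costs $O(\sum_{x\notin\Lambda_0}K_L(x))$. Next replace $S_L^++S_L^-$ by the number $[v,b]$. After that the factor $\zeta$ can be removed at cost $O(1/R)$. Letting $R\to\infty$ and then $\Lambda_0\uparrow\Z^d$, we get
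\[
\limsup_{T\to\infty}\big|\M_TE[(v'+i[v,b])F]\big|
\le\sup_t\|\hat K_L(2\theta)v'\|+\oM E\big|S_L^+(v,b)+S_L^-(v,b)-[v,b]\big| .
\]
As $L\to\infty$, the first term tends to zero because $v$ is continuous, and the second by Proposition \ref{equi}.

We have $[v,p']=0$ and $[v,w']=-[v',w]$. Choose $v^k=(i\lambda_k)^{-1}1_{\{|\lambda_k|>\ve\}}w^k$. As $\ve\to0$, $v'$ tends to $w$ uniformly in $t$. Therefore a.s.
\[
\M_TE\big[(w_t-ir[w,w])F\big]\to0 .
\]
Put $\phi_T(r)=\M_TEF$. We have shown that $\phi_T'(r)+r[w,w]\phi_T(r)\to0$ a.s.\ for each $r$. This expression is uniformly bounded. By Fubini's theorem and dominated convergence, a.s.
\[
e^{[w,w]/2}\phi_T(1)-\phi_T(0)=\int_0^1e^{r^2[w,w]/2}\big(\phi_T'(r)+r[w,w]\phi_T(r)\big)\,dr\to0 .
\]
Finally, $\phi_T(1)=\M_T\hat\mu_t(\Psi)$, and $\phi_T(0)\to\hat\pi(\Psi)$ by Lemma \ref{comp}.
\end{proof}

\section{Ergodicity of the limit and proof of Theorem A}

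{\it Assertions i) and ii).} For ergodic $\mu_0$, the convergence follows from Lemma \ref{comp} and Proposition \ref{char}. In general, almost every ergodic component satisfies {\bf S2} and {\bf ES}, because $\hat q_0$ is the mean of the spectral measures of the components. By Fubini's theorem, for almost every $\rho$ the convergence holds for almost every component. It then holds for $\mu_0$ by dominated convergence. The limit is invariant because translations and $U(t)$ are continuous, and time shifts do not affect the limit of $\M_T$.

\medskip\noindent
{\it Assertion iii).} Now $\mu_\infty=\gamma$. We use the classical criterion that a centered Gaussian system is ergodic if the spectral measures of its linear observables have no atoms \cite[Chapter 14]{CFS}. It shows that $\gamma$ is ergodic under translations. Put
\[
H_N(Y)=\Big|N^{-d}\sum_{x\in\{1,\dots,N\}^d}e^{i\langle Y(\cdot+x),\Psi\rangle}-\hat\gamma(\Psi)\Big| .
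\]
Since $\mu_t$ is translation-invariant, $|\hat\mu_t(\Psi)-\hat\gamma(\Psi)|\le\int H_N\,d\mu_t$. Hence
\[
\oM|\hat\mu_t(\Psi)-\hat\gamma(\Psi)|\le\int H_N\,d\gamma\to0,\qquad N\to\infty .
\]
Enumerate the rational test functions as $\Psi_i$. The function $\sum_i2^{-i}|\hat\mu_t(\Psi_i)-\hat\gamma(\Psi_i)|$ has logarithmic mean zero. So it tends to zero along a set of logarithmic density one, and $\mu_t\to\gamma$ along this set.

Under $\gamma$, the time correlation of $\langle Y,\Psi\rangle$ is $\sum_k\int e^{it\rho\lambda_k}d\sigma_{w^k}$, where $\sigma_{w^k}\ll\tr\hat q_0$. As in \eqref{noatom}, the image of $\tr\hat q_0$ under $\rho\lambda_k$ is a.s.\ atomless. Thus $\gamma$ is also ergodic under $U(t)$. With $f_S=S^{-1}\int_0^Sf\circ U(s)\,ds$ we get
\[
\limsup_{T\to\infty}E\Big|\M_Tf(Y(t))-\int f\,d\gamma\Big|\le\int\Big|f_S-\int f\,d\gamma\Big|\,d\gamma\to0,\qquad S\to\infty .
\]
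This is \eqref{traj}.

\medskip\noindent
{\it Assertion iv).} Let $\theta_0$ be an atom, and put $c=1_{\{\theta_0\}}Y_0(0)\in\C^{2n}$. Consider the mode energy $H(c)=|\rho(\theta_0)\Omega(\theta_0)c^0|^2+|c^1|^2$, which is positive definite by {\bf ES}. It is conserved in time and invariant under translations. So $H(c)$ equals a constant $h>0$.

Let $c_N(Y)$ be the mean of $e^{-i\theta_0\cdot x}Y(x)$ over $\{1,\dots,N\}^d$. By \eqref{sol}, $c_N(Y(t))\to1_{\{\theta_0\}}Y(0,t)$ in $L^2(\mu_0)$, uniformly in $t$. Hence $\sup_t\int|H(c_N)-h|\,d\mu_t\to0$. The same then holds for any limit point of $\mu_t$ or $\ov\mu_T$. Such a limit point has zero mean. If it were Gaussian, a subsequence of the $c_N$ would converge in law to a centered Gaussian vector carried by the ellipsoid $H=h$. This is impossible.\qed

\section{Exceptional times and exceptional crystals}

Theorem B rests on wave packets which start from disjoint intervals and later overlap heavily, as in Fefferman's disc multiplier construction \cite{Fe}. The overlap must persist over many time scales. We achieve this by a random construction related to the random Cantor sets of Peres and Solomyak \cite{PS}.

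\subsection{A random Kakeya set}

Let $m,K\ge2$ be integers and put $h=16^{-Km}$. For $1\le i\le Km$, divide $\R/\Z$ into $16^i$ equal intervals, called intervals of generation $i$. Give all these intervals independent fair signs. Put $a_i=16^{-i}2^{i/m}$. For $I$ of generation $i$, define its velocity $v_I=\sum_{i'\le i}\pm a_{i'}$, using the signs of the intervals which contain $I$. Then $|v_I|<1$. Let $\mathcal E_s$ be the union of the sets $I+sv_I$ over the last generation. In this section $E$ includes the average over the signs.

\begin{lemma}\label{kak}
If $2^{1-K}\le|s|\le1/2$, then $E|\mathcal E_s|\le2/J+2^{16J}/(m-1)$ for every integer $J\ge1$.
\end{lemma}

\begin{proof}
Let $z$ be an independent uniform point of the circle. Call $I$ of generation $i$ {\it alive} if $z$ lies within $R_i=16^{-i}/2+|s|a_i/4$ of the center of $I+sv_I$. Let $Z_i$ be the number of such intervals. Since $a_{i+1}\le a_i/8$, the parent of an alive interval is alive. Hence $E|\mathcal E_s|\le P(Z_i\ge1)$ for every $i$.

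There are $m$ consecutive generations with $1\le|s|2^{i/m}\le2$. In these generations $EZ_i=2\cdot16^iR_i\le2$. Also $R_i<|s|a_i\le1/8$, so each interval is dead for at least one value of its own sign. Given $z$ and the earlier signs, with $Z_{i-1}\le J$, the probability of $Z_i=0$ is therefore at least $2^{-16J}$. The events $\{Z_{i-1}\ge1,\ Z_i=0\}$ are disjoint. It follows that one of the first $m-1$ of these generations has $P(1\le Z_i\le J)\le2^{16J}/(m-1)$. Finally, $P(Z_i>J)\le2/J$.
\end{proof}

For periodic sequences on $\Z$ we use the norm $\|\cdot\|$ given by the mean square over a period. A multiplier $\mathrm m$ acts by $e^{i\xi x}\mapsto\mathrm m(\xi)e^{i\xi x}$.

\begin{lemma}\label{env}
For every $\eta>0$ there exist $\ve_0>0$, times $T_K\to\infty$, and random sequences $b_K:\Z\to\C$ of modulus one and of period $N_K$, with the following properties.

i) $\|b_K(\cdot+1)-b_K\|\to0$ uniformly as $K\to\infty$.

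ii) Given $j\ge1$, for all sufficiently large $K$ we have
\[
E\,\frac1{N_K}\sum_{x=1}^{N_K}\min\big(1,|(e^{it\omega}b_K)(x)|\big)\le\eta
\]
for all $t\in[T_K^{1-\ve_0},T_K]$ and all real $\omega$ with $\|\omega\|_{C^3(\T)}\le j$ and $|\omega''(0)|\ge1/j$.
\end{lemma}

\begin{proof}
Choose $J$ and then $m$ so that the bound in Lemma \ref{kak} is at most $\eta/3$. Put
\[
N=N_K=h^{-5},\qquad T_K=2^{-K/3}h^{-7},\qquad \ve_0=1/(84m).
\]
For $0\le x<N$, with $x/N$ in an interval $I$ of the last generation, put $b_K(x)=e^{i\xi_Ix}$, where $\xi_I=h^2v_I$. Extend $b_K$ periodically. Each interval contains $h^{-4}$ sites, and i) follows.

Fix $\zeta\in C_0^\infty(0,1)$ with $\|1-\zeta\|_{L^2(0,1)}<\eta/3$. Up to an error of norm $\eta/3+o(1)$, the sequence $b_K$ is the sum of the $h^{-1}$ periodized packets $\zeta(h^4(x-Ny_I))e^{i\xi_Ix}$, where $y_I$ is the left end of $I$. Let $n_I$ be an integer nearest to $t\omega'(\xi_I)$. For $|\xi-\xi_I|\le\pi$,
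\[
\big|e^{it\omega(\xi)}-e^{it\omega(\xi_I)+in_I(\xi-\xi_I)}\big|\le jt|\xi-\xi_I|^2+|\xi-\xi_I| .
\]
The $r$-th finite difference of the envelope of a packet has norm $O(h^{4r+1/2})$. So for $t\le h^{-7}$, the operator $e^{it\omega}$ moves the packet by $-n_I$ and multiplies it by a phase, with an error $O(h^{3/2})$. The total error is $O(h^{1/2})$. Moreover,
\[
-n_I/N=-t\omega'(0)/N+sv_I+O(h^2),\qquad s=-\omega''(0)\,th^7 .
\]
Since $\zeta$ has compact support in $(0,1)$, for large $K$ the moved packets are supported in a translate of $N\mathcal E_s$. This set contains a fraction at most $|\mathcal E_s|+h^4$ of the sites. Finally, $T_K^{\ve_0}\le2^{K/3}$, so $2^{-2K/3}/j\le|s|\le j2^{-K/3}$ for the times in question. Lemma \ref{kak} applies for large $K$ and gives ii).
\end{proof}

\subsection{Proof of Theorem B}

Consider fields $X=(X_1,\dots,X_n)$ on $\Z^d$ with $|X_l(x)|=1$. Let $\mathcal M$ be the set of their translation-invariant laws which are also invariant under all maps $X_l(x)\mapsto e^{i(\theta\cdot x+\phi_l)}X_l(x)$. This is a nonempty compact metrizable space. Under each $\mu\in\mathcal M$, the field $Y_0=\sqrt2(\operatorname{Re}X,\operatorname{Im}X)$ has zero mean and covariance $\delta_{xy}I$. We find $\mu_0$ by Baire's theorem.

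{\it Step 1.} Let $\mathcal K_j$ be the set of pairs of smooth functions $(\omega,\chi)$ on $\T^d$ such that $\omega$ is real, $\|\omega\|_{C^3}\le j$, $\|\chi\|_{C^1}\le j$, and $|\partial_1^2\omega|\ge1/j$ on $\supp\chi$. Let $\mathcal O_j$ consist of the $\mu\in\mathcal M$ such that, for some $T\ge j$,
\begin{equation}\label{Oj}
\sup E\min\big(1,|e^{it\omega}\chi X_l(0)|\big)<1/j .
\end{equation}
The supremum is over $l$, $(\omega,\chi)\in\mathcal K_j$ and $t\in[T^{1-\ve(T)},T]$. For fixed $T$ these multipliers form a precompact subset of $L^2(\T^d)$. All measures in $\mathcal M$ have white noise covariance. Approximation by trigonometric polynomials therefore shows that the supremum is continuous in $\mu$. So $\mathcal O_j$ is open.

To prove that it is dense, take $\mu\in\mathcal M$. Restrict a sample of $\mu$ to a cube of side $M$ and extend it periodically to a field $P$. Apply Lemma \ref{env} with $\eta=1/(2j^2M^d)$, and put
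\[
\tilde X(x)=e^{i\theta\cdot x}P(x+y)\,b_K(x_1+z).
\]
Here $\theta\in\T^d$, $y\in(\Z/M\Z)^d$ and $z\in\Z/N_K\Z$ are uniform, and all choices are independent. The law of $\tilde X$ lies in $\mathcal M$, since constant phases are absorbed by $P$. By Lemma \ref{env} i), this law tends to $\mu$ when $K\to\infty$ and then $M\to\infty$.

Each $\tilde X_l$ is a sum of $M^d$ terms $c_pe^{i\theta_p\cdot x}b_K(x_1+z)$ with $|c_p|\le1$. On such a term the multiplier acts through the function $\xi\mapsto(e^{it\omega}\chi)(\theta_p+\xi e_1)$, applied to $b_K$. By Lemma \ref{env} i), we may replace $\chi(\theta_p+\xi e_1)$ by $\chi(\theta_p)$ with a uniform error $o(1)$. If $\chi(\theta_p)\ne0$, then Lemma \ref{env} ii) applies. For large $K$ we have $\ve(T_K)\le\ve_0$. So the supremum in \eqref{Oj} with $T=T_K$ is at most $M^dj\eta+o(1)<1/j$.

{\it Step 2.} Let $\mathcal O_j'$ consist of the $\mu\in\mathcal M$ such that, for some $T\ge j+2$,
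\[
\big|Ee^{i\langle Y_0,c\rangle}-e^{-\|c\|_2^2/2}\big|<1/j
\]
for all real $c$ supported in $|x|\le T^2$ with $\|c\|_2\le j$ and $\|c\|_\infty\le1/\log T$. This set is open.

Given $\mu\in\mathcal M$, tile $\Z^d$ by cubes of side $M$ with a uniform random offset, and place independent samples of $\mu$ in the cubes. The resulting law lies in $\mathcal M$, is ergodic, and tends to $\mu$ as $M\to\infty$. It lies in every $\mathcal O_j'$, by Lindeberg's theorem applied for each offset. Thus the sets $\mathcal O_j'$ are dense. The ergodic measures are dense as well, and they form a $G_\delta$ set. We choose an ergodic $\mu_0$ in all $\mathcal O_j$ and $\mathcal O_j'$, and let $T_j,T_j'$ be the corresponding times.

{\it Step 3.} Let $V$ be as in the theorem. No local analytic dispersion relation $\omega$ has $\partial_1^2\omega\equiv0$. Otherwise $\omega=a+b\theta_1$ on segments parallel to $e_1$. The identity $\det(\hat V-(a+b\theta_1)^2)=0$ would extend to all real $\theta_1$, which forces $b=0$. Then $\partial_1\omega\equiv0$, contrary to {\bf E4}.

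Hence, on an open set of full measure, every $\lambda_k$ which contributes to \eqref{sol} is analytic and has $\partial_1^2\lambda_k\ne0$. The entries of $P_k$ lie in $L^2(\T^d)$. Approximate them by smooth functions with compact support in that open set. Then, up to an arbitrarily small error in $L^2(\mu_0)$ which is uniform in $t$, each component of $Y(0,t)$ is a finite sum of variables $e^{it\omega}\chi X_l(0)$ and their conjugates. The pairs $(\omega,\chi)$ lie in $\mathcal K_j$ for all large $j$. By \eqref{Oj}, $Y(0,t)\to0$ in probability along the intervals in i). Lemma \ref{comp} gives i).

For ii), write $\langle Y(t),\Psi\rangle=\langle Y_0,c_t\rangle$. We use two facts from \cite{DKS}. First, $e^{-\|c_t\|_2^2/2}\to\hat\gamma(\Psi)$, by the convergence of the covariance for white noise data \cite[Proposition 3.2]{DKS}. Second, by \cite[Sections 4--6]{DKS}, $c_t$ is the sum of a sequence whose $\ell^2$ norm is arbitrarily small uniformly in $t$, and a sequence which is $O(t^{-d/2})$ everywhere and $O((t+|x|)^{-p})$ for $|x|\ge Ct$, for every $p$. Let $(T_j')^{1/2}\le t\le T_j'$ with $j$ large. The real part of the second sequence, restricted to $|x|\le(T_j')^2$, is admissible in the definition of $\mathcal O_j'$. Hence $\hat\mu_t(\Psi)\to\hat\gamma(\Psi)$ along these intervals.\qed

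\subsection{Proof of Theorem C}

Take $\hat V=\omega^2$ with $\omega(\theta)=\sum_{j=1}^d(2-\cos\theta_j)$. This interaction has finite range, and $\det\operatorname{Hess}\omega=\prod_j\cos\theta_j$. So {\bf E1}--{\bf E5} hold. The field $a=(\omega u+i\dot u)/\sqrt2$ evolves by the multiplier
\[
e^{-it\omega}=\prod_{j=1}^de^{-it(2-\cos\theta_j)} .
\]
Let $a(x)=g_1(x_1)\cdots g_d(x_d)$, where the $g_j$ are independent standard complex Gaussian white noises on $\Z$. Each factor evolves by a unitary convolution, which preserves its law. So the law of $a$ is invariant in time. It is ergodic under $\Z^d$, being a factor of the product action of $d$ ergodic $\Z$-actions. The covariance of $a$ is that of complex white noise, so $(u,\dot u)$ has the Gibbs covariance at temperature $1$. But $E|a(0)|^4=2^d$, whereas a Gaussian field would give $2$.\qed

\section{Appendix: Analytic branches and interpolation}

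\begin{proof}[Proof of Lemma \ref{cover}]
{\it Step 1.} Put $P(\theta,\lambda)=\det(\lambda^2-\hat V(\theta))$. A root in $\lambda$ of multiplicity $r$ is a simple root of $\partial_\lambda^{r-1}P$. By the implicit function theorem, the set $\{\partial_\lambda^{r-1}P=0,\ \partial_\lambda^rP\ne0\}$ is a countable union of graphs of real-analytic functions. The auxiliary values of $\lambda_k$ are constants. So there are countably many real-analytic functions on open subsets of $\T^d$ such that, at each $\theta$, one of them equals $\lambda_k(\theta)$.

{\it Step 2.} Let $\lambda$ be analytic near $\theta_0$, with $\lambda(\theta_0)\ne0$ and $\theta_0\ne-\theta_0$. We show that every small ball around $\theta_0$ gives a patch. Real even trigonometric polynomials are $C^1$-dense among smooth real even functions. So there are $d$ of them, $\psi=(\psi_1,\dots,\psi_d)$, which map a neighborhood of $\theta_0$ diffeomorphically onto a ball. Shrink this neighborhood so that $\psi^{-1}$ and $1/\lambda$ have bounded derivatives, and let $O$ be a ball inside it.

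A function $G\in C^{N-1}$ on a ball can be interpolated at any $N$ points $y_1,\dots,y_N$ by a polynomial of degree less than $N$ with coefficients $O(\|G\|_{C^{N-1}})$; compare \cite{Ke}. Indeed, write
\[
G(y)=G(y_1)+\sum_j(y-y_1)_jG_j(y),\qquad G_j(y)=\int_0^1\partial_jG(y_1+r(y-y_1))\,dr,
\]
and interpolate the $G_j$ at $y_2,\dots,y_N$ by induction.

Apply this with $N=8$ to $G=(g/\lambda)\circ\psi^{-1}$, and compose the resulting polynomial with $\psi$. We obtain $\varphi=\sum_{x\in\Lambda}\varphi_x\cos(x\cdot\theta)$ such that $\varphi\lambda=g$ on the support of $\nu$. Here $\Lambda$ is a fixed finite set and $|\varphi_x|\le C\|g\|_{C^7}$. Since $\nu(g)=\nu(\varphi\lambda)$, inequality \eqref{patch} follows.

{\it Step 3.} The finite set $\{\theta=-\theta\}$ is $\sigma$-null. By Steps 1 and 2, its complement is a countable disjoint union of Borel sets, each of which lies in a patch whose function coincides with $\lambda_k$ on that set. Keep finitely many of these sets and use inner regularity.
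\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj} M.~Bj\"orklund, Completely positive entropy and Fourier central limit theorems for stationary random measures, arXiv:2608.22342 (2026).

\bibitem{BPT} C.~Boldrighini, A.~Pellegrinotti, L.~Triolo, Convergence to stationary states for infinite harmonic systems, {\it J. Stat. Phys.} {\bf 30} (1983), 123--155.

\bibitem{CFS} I.P.~Cornfeld, S.V.~Fomin, Ya.G.~Sinai, {\it Ergodic Theory}, Springer, 1982.

\bibitem{D} T.V.~Dudnikova, On the energy current for harmonic crystals, arXiv:1706.06429 (2017).

\bibitem{DKM} T.V.~Dudnikova, A.I.~Komech, N.J.~Mauser, On two-temperature problem for harmonic crystals, {\it J. Stat. Phys.} {\bf 114} (2004), 1035--1083.

\bibitem{DKS} T.V.~Dudnikova, A.I.~Komech, H.~Spohn, On the convergence to statistical equilibrium for harmonic crystals, {\it J. Math. Phys.} {\bf 44} (2003), 2596--2620; arXiv:math-ph/0210039.

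\bibitem{ES} G.~Eyink, H.~Spohn, Space-time invariant states of the ideal gas with finite number, energy, and entropy density, in {\it On Dobrushin's Way}, Amer. Math. Soc. Transl. Ser. 2, {\bf 198} (2000), 71--89.

\bibitem{Fe} C.~Fefferman, The multiplier problem for the ball, {\it Ann. of Math.} {\bf 94} (1971), 330--336.

\bibitem{FS} C.~Foia\c s, \c S.~Str\u atil\u a, Ensembles de Kronecker dans la th\'eorie ergodique, {\it C. R. Acad. Sci. Paris S\'er. A} {\bf 267} (1968), 166--168.

\bibitem{HK} B.~Host, B.~Kra, Nonconventional ergodic averages and nilmanifolds, {\it Ann. of Math.} {\bf 161} (2005), 397--488.

\bibitem{Ke} P.~Kergin, A natural interpolation of $C^K$ functions, {\it J. Approx. Theory} {\bf 29} (1980), 278--293.

\bibitem{LL} O.E.~Lanford III, J.L.~Lebowitz, Time evolution and ergodic properties of harmonic systems, in {\it Lecture Notes in Physics} {\bf 38}, Springer, 1975, 144--177.

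\bibitem{Pa} F.~Parreau, On the Foia\c s and Stratila theorem, arXiv:2312.07968 (2023).

\bibitem{PW} M.~Peligrad, W.B.~Wu, Central limit theorem for Fourier transforms of stationary processes, {\it Ann. Probab.} {\bf 38} (2010), 2009--2022.

\bibitem{PS} Y.~Peres, B.~Solomyak, How likely is Buffon's needle to fall near a planar Cantor set?, {\it Pacific J. Math.} {\bf 204} (2002), 473--496.

\bibitem{St} C.~Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, in {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, 1972, 583--602.

\bibitem{Tao} T.~Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, {\it Forum Math. Pi} {\bf 4} (2016), e8.

\end{thebibliography}
\end{document}
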